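# QCD Effects Beyond NLO in EFT Fits to $W^+W^-$ Production at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how QCD corrections depend on the seven anomalous gauge boson and quark couplings that enter $pp\to W^+W^-$. To all orders in $\alpha_s$, the amplitude is a rescaled Standard Model amplitude plus a quark current, whose square is a Drell-Yan quantity for any cuts. Current algebra reduces the interference in a similar way. In the $m_{WW}$ spectrum, every term that grows with energy is given by Drell-Yan functions, apart from one function multiplying $\lambda^Z$. This raises the available accuracy of the Drell-Yan-like terms from NLO to N$^3$LO. The remaining function vanishes at Born level, and we obtain its high-energy limit at ${\cal O}(\alpha_s)$ in closed form, with or without a jet veto. Its sign is fixed: the $K$-factor of the term linear in $\lambda^Z$ falls linearly with $m_{WW}^2$, and no veto removes the effect. We also show that the high-energy degeneracy between quark and 3-gauge-boson couplings persists at every order in QCD.

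## I. Introduction

The high-mass tail of $W^+W^-$ production is one of the best probes of the electroweak sector at the LHC. Small shifts of the gauge couplings upset the cancellations of the Standard Model (SM) and give effects that grow with energy. For heavy new physics, these shifts are described by the SM Effective Field Theory (SMEFT),

$$
L_{\rm SMEFT}=L_{\rm SM}+\sum_i \frac{C_i}{\Lambda^2}O_i+\ldots \tag{1}
$$

Limits on the $C_i$ come mainly from the growing terms, so their QCD corrections matter most.

The SM rate is known at NNLO [1], and NLO corrections with anomalous 3-gauge-boson couplings were given in Ref. [2]. Baglio, Dawson and Lewis [3] added anomalous quark couplings. They expressed the NLO rate through 35 numerically computed "primitive cross sections" and showed that the quark couplings cannot be omitted from a fit. Later work added $WZ$ production [4], angular and polarization observables [5, 6], and electroweak logarithms [7]. Approximate NNLO results exist for $WZ$ [8]. To our knowledge, all predictions for the anomalous terms in quark-initiated $W^+W^-$ production stop at NLO in QCD.

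We use several known ideas. QCD corrections to an $s$-channel graph factorize from the boson vertex, which underlies Ref. [2] and the NNLO SMEFT results for $Vh$ and $Vhh$ [9]. At tree level, four combinations of couplings control the longitudinal amplitudes [10], and our use of Ward identities parallels the equivalence theorem [11]. Helicity selection rules suppress the Born interference of $\lambda^Z$ [12]. Following Dixon and Shadmi [13], Azatov *et al.* [14] pointed out that real and virtual gluons lift this suppression, and they simulated the real emission. Large or negative $K$-factors have since been found numerically [5, 15].

We go beyond these works in three ways.

1. The square of the anomalous amplitude, including the $t$-channel effect of the quark couplings, is reduced exactly to Drell-Yan functions, Eq. (12). The inclusive functions are known at N$^3$LO [16].
2. The growing part of the interference is reduced to the same functions and one further function $N_f$, Eq. (20).
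3. The high-energy limit of $N_f$ is computed analytically at ${\cal O}(\alpha_s)$, Eqs. (30) and (31).

Section II sets up the amplitude and treats the squared term. Section III treats the interference, and Section IV computes $N_f$. Section V gives the consequences for $K$-factors and fits.

## II. Basics

### A. Effective Gauge and Fermion Interactions

We use the couplings of Ref. [3]. Let $f=u_L,d_L,u_R,d_R$ have charge $Q_f$, isospin $T_f$ and hypercharge $Y_f=Q_f-T_f$. The $Z$ couples to $f$ with strength $(g/c_W)g_f$, where $g_f=T_f-s_W^2Q_f+\delta g_f$. The $W$-quark coupling is multiplied by $1+\delta g^W_L$. The $WWV$ couplings are $(g_1^V,\kappa^V,\lambda^V)$, with

$$
g_1^\gamma=1,\quad \lambda^\gamma=\lambda^Z\equiv\lambda,\quad \delta g_1^Z=\delta\kappa^Z+t_W^2\delta\kappa^\gamma,\quad \delta g_L^W=\delta g_{u_L}-\delta g_{d_L}, \tag{2}
$$

where $t_W=s_W/c_W$. Seven parameters remain.

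We work at leading electroweak order with on-shell $W$'s of mass $M=c_WM_Z$. The electroweak bosons attach to the two light quark doublets, which are massless, unmixed and have equal couplings. Graphs in which they attach to third-generation quarks form a separate class and are not included.

For $W^+(k_1,\mu)\,W^-(k_2,\nu)$, define

$$
q=k_1+k_2,\quad v=k_1-k_2,\quad s=q^2,\quad x=s/M^2,\quad \beta^2=1-4/x .
$$

The vertex belonging to a triple $c=(c_1,c_\kappa,c_\lambda)$ is [17]

$$
\Gamma^{\mu\nu\rho}(c)=\Big(c_1+\frac x2c_\lambda\Big)g^{\mu\nu}v^\rho-\frac{c_\lambda}{M^2}q^\mu q^\nu v^\rho+(c_1+c_\kappa+c_\lambda)(q^\mu g^{\nu\rho}-q^\nu g^{\mu\rho}). \tag{3}
$$

The SM value is $c_0=(1,1,0)$.

### B. The Amplitude to All Orders

For any hadronic final state $X$, the $W$ pair couples either to one neutral current or to two charged currents. With a sum over generations understood, the QCD matrix elements are

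$$
J_f^\rho=\langle X|\bar f\gamma^\rho f|pp\rangle,\qquad
T^{\mu\nu}=-\frac i2\int d^4y\,e^{ik_1\cdot y}\langle X|{\rm T}\,\bar d_L\gamma^\mu u_L(y)\;\bar u_L\gamma^\nu d_L(0)|pp\rangle . \tag{4}
$$

Neither depends on the anomalous couplings. The tensor $T$ includes closed light-quark loops and emission of the $W$'s from different quark lines.

Since $q_\rho\Gamma^{\mu\nu\rho}=0$, we may take $J_f$ transverse to $q$. The anomalous divergence of the singlet axial current then drops out. That current is renormalized as in Ref. [16].

Let $r=(1+\delta g_L^W)^2$ and $\chi=s/(s-M_Z^2)$. The amplitude is

$$
{\cal M}=g^2\epsilon^*_{1\mu}\epsilon^*_{2\nu}\Big[r\,T^{\mu\nu}+\frac1s\sum_f\Gamma^{\mu\nu\rho}(c_f)J_{f\rho}\Big],\qquad
c_f=s_W^2Q_f(1,\kappa^\gamma,\lambda)+\chi g_f(g_1^Z,\kappa^Z,\lambda). \tag{5}
$$

In the SM, $c_f=(T_f+a_f)c_0$ with $a_f=(\chi-1)(T_f-s_W^2Q_f)$. Eliminating $T$ in favor of the SM amplitude gives

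$$
{\cal M}=r\,{\cal M}_{\rm SM}+\frac{g^2}{s}\epsilon^*_{1\mu}\epsilon^*_{2\nu}\sum_f\Gamma^{\mu\nu\rho}(\Delta_f)J_{f\rho},\qquad
\Delta_f=c_f-r(T_f+a_f)c_0 . \tag{6}
$$

This is exact in $\alpha_s$ and in the seven couplings. Squaring it, we write

$$
d\sigma=r^2d\sigma_{\rm SM}+d\sigma_{\rm int}+d\sigma_{\rm sq}. \tag{7}
$$

### C. Primitive Cross Sections

QCD enters $d\sigma_{\rm sq}$ only through $J_f^\rho J_{f'}^{\sigma*}$, the Drell-Yan hadronic tensor. This remains true when the $\epsilon_i^*$ are replaced by lepton currents. Therefore $d\sigma_{\rm sq}$, with arbitrary lepton and jet cuts, follows from a spin-correlated Drell-Yan calculation by changing the tree-level decay tensor. Fiducial Drell-Yan calculations exist at N$^3$LO [18].

From here on we sum over $W$ polarizations and integrate over the $W$ direction $\Omega$ in the pair rest frame. We allow any infrared-safe cut $\Theta$ on $q$ and $X$, such as a jet veto. Let $\tau=s/S$, where $\sqrt S$ is the collider energy. For a product $F$ of matrix elements, define

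$$
\Sigma[F]=6s\,\overline{\sum_X}\int d^4q\,\delta^4(p_{\rm in}-q-p_X)\,\delta(q^2-s)\,\Theta\int\frac{d\Omega}{4\pi}\,{\rm Re}\,F , \tag{8}
$$

where the bar averages over initial spins. Two-body phase space then gives

$$
\frac{d\sigma}{d\tau}=3\sigma_0\beta\;\Sigma\Big[\sum_{\rm pol}|{\cal M}|^2/g^4\Big],\qquad \sigma_0=\frac{g^4}{288\pi s}.
$$

The Drell-Yan functions are

$$
D_{ff'}=\Sigma[-J_f\cdot J_{f'}^*]/s . \tag{9}
$$

Up to normalization, $\sum D_{ff'}\xi_f\xi_{f'}$ is the production rate of a neutral boson of mass $\sqrt s$ with chiral couplings $\xi_f$. For $\Theta=1$, the vector and axial coefficient functions of this rate are known analytically through N$^3$LO, for each charge structure [16]. The matrix $D$ is diagonal through NLO.

We will need Eq. (8) in the parton model. Let $\overline F$ be the angular average of the color-stripped helicity sum. Let

$$
{\cal L}_{q\bar q}(\tau)=\int dx_1dx_2\,\delta(x_1x_2-\tau)\,[q(x_1)\bar q(x_2)+(1\leftrightarrow2)]
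$$

for the quark type in question, and define ${\cal L}_{qg}$ similarly from $(q+\bar q)g$. For Born kinematics, $\Sigma[F]=\frac12{\cal L}_{q\bar q}\overline F$, so $D_{ff}={\cal L}_{q\bar q}$ at LO. With one extra parton,

$$
\Sigma[F]=\frac{\alpha_sC}{8\pi}\int_\tau^1\frac{dz}{z}\,{\cal L}(\tau/z)\;s(1-z)\int_0^1dy\,\Theta\,\overline F . \tag{10}
$$

Here $z=s/\hat s$, and $1-2y$ is the cosine of the emission angle in the partonic frame. The color factor $C$ is $C_F=4/3$ for $q\bar q$ and $T_R=1/2$ for $qg$.

In the pair rest frame, $\epsilon_1^*\epsilon_2^*\Gamma(c)$ is $\sqrt s\beta$ times a spatial unit vector independent of $c$, times one of three factors [17]:

- $h_T=c_1+\frac x2c_\lambda$, for the two transverse states of equal helicity;
- $\frac12\sqrt x\,h_M$ with $h_M=c_1+c_\kappa+c_\lambda$, for the four mixed states;
- $h_L=c_1+\frac x2c_\kappa$, for the longitudinal state.

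The angular average of the polarization sum is therefore $\frac13s\beta^2(c,c')(-g^{\rho\sigma}+q^\rho q^\sigma/s)$, with

$$
(c,c')=2h_Th_T'+x\,h_Mh_M'+h_Lh_L' . \tag{11}
$$

We obtain, for any $M$ and at every order in QCD,

$$
\boxed{\;\frac{d\sigma_{\rm sq}}{d\tau}=\sigma_0\beta^3\sum_{f,f'}D_{ff'}\,(\Delta_f,\Delta_{f'})\;} \tag{12}
$$

## III. Interference Terms

The $SU(2)_L$ currents of massless QCD are conserved and free of anomalies. Their equal-time commutator gives, with $J_3=\sum_fT_fJ_f$,

$$
k_{1\mu}T^{\mu\nu}=-J_3^\nu,\qquad k_{2\nu}T^{\mu\nu}=J_3^\mu . \tag{13}
$$

Let $\{V\}$ be the contraction of $T$ with a tensor $V$ through the two polarization sums $-g+k_ik_i/M^2$. Equation (13) removes $T$ from every term in which these sums supply an inverse mass:

$$
\{V\}=T\cdot V+\frac{k_{1\mu}J_{3\nu}-J_{3\mu}k_{2\nu}}{M^2}V^{\mu\nu}+\frac{v\cdot J_3}{2M^4}\,k_{1\mu}k_{2\nu}V^{\mu\nu}. \tag{14}
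$$

Put $K=J_f^*$ and

$$
V_0=g^{\mu\nu}\,v\cdot K,\qquad V_1=q^\mu K^\nu-q^\nu K^\mu,\qquad V_2=q^\mu q^\nu\,v\cdot K/M^2 .
$$

Then

$$
\Gamma(c)\cdot K=c_1(V_0+V_1)+c_\kappa V_1+c_\lambda\Big(\frac x2V_0-V_2+V_1\Big).
$$

With $A=-J_3\cdot K$ and $B=(v\cdot J_3)(v\cdot K)/M^2$, Eq. (14) gives

$$
\{V_0\}=T\cdot V_0+\frac{x+2}{4}B,\qquad
\{V_1\}=T\cdot V_1-xA-\frac x4B,\qquad
\{V_2\}=T\cdot V_2+\frac{x^2}{8}B . \tag{15}
$$

The angular average replaces $B$ by $(x-4)A/3$. Moreover, $\Sigma[A]/s=\sum_{f'}T_{f'}D_{f'f}\equiv D_{3f}$. The terms that still contain $T$ define three functions,

$$
R_f=\frac{\Sigma[T\cdot V_0]}{s},\qquad R'_f=\frac{\Sigma[T\cdot V_1]}{s},\qquad
N_f=\frac{\Sigma[(P\cdot T)\,v\cdot J_f^*]}{s^2}, \tag{16}
$$

where $P_{\mu\nu}=\frac s2g_{\mu\nu}-q_\mu q_\nu$.

In the same normalization, the SM $s$-channel graphs contribute $\frac13\beta^2(c_0,\Delta_f)\sum_{f'}(T_{f'}+a_{f'})D_{f'f}$. Table I collects the coefficients of $D_{3f}$. The highest power of $x$ cancels in each row.

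| | from Eq. (15) | $s$-channel | sum |
|---|---|---|---|
| $\Delta_{f1}$ | $-(5x+4)/6$ | $(x-4)(5x+6)/(6x)$ | $-3-4/x$ |
| $\Delta_{f\kappa}$ | $-x(x+8)/12$ | $(x-4)(x+10)/12$ | $-(x+20)/6$ |
| $\Delta_{f\lambda}$ | $-x$ | $x-4$ | $-4$ |

*Table I: Coefficients of $D_{3f}$ in the interference, for each component of $\Delta_f$.*

The exact interference is thus

$$
\begin{aligned}
\frac{d\sigma_{\rm int}}{d\tau}=6r\sigma_0\beta\sum_f\Big\{&\frac{\beta^2}{3}(c_0,\Delta_f)\sum_{f'}a_{f'}D_{f'f}
+\Delta_{f1}\Big[R_f+R'_f-\Big(3+\frac4x\Big)D_{3f}\Big]\\
&+\Delta_{f\kappa}\Big[R'_f-\frac{x+20}{6}D_{3f}\Big]
+\Delta_{f\lambda}\big[xN_f+R'_f-4D_{3f}\big]\Big\}.
\end{aligned}\tag{17}
$$

As a check, consider the Born process $u(p_1)\bar u(p_2)\to W^+W^-$. We use $\langle ij\rangle[ji]=2p_i\cdot p_j$ and omit slashes inside spinor brackets. With $\ell=p_1-k_1$,

$$
J^\rho=[2|\gamma^\rho|1\rangle,\qquad T^{\mu\nu}=\frac{[2|\gamma^\nu\ell\gamma^\mu|1\rangle}{2\ell^2},\qquad \ell^2=-\frac s4(1+\beta^2-2\beta\cos\theta).
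$$

One finds $T\cdot V_0=s^2\beta^2\sin^2\theta/(2\ell^2)$ and $T\cdot V_1=2s(1-M^2/\ell^2)$. Down quarks follow by exchanging the $W$'s, which reverses the signs. With $L_\beta=\ln\frac{1+\beta}{1-\beta}$,

$$
R_f^{\rm LO}=-T_f{\cal L}_{q\bar q}\Big(1-\frac2x-\frac{4L_\beta}{\beta x^2}\Big),\qquad
R_f'^{\rm LO}=T_f{\cal L}_{q\bar q}\Big(2+\frac{4L_\beta}{\beta x}\Big). \tag{18}
$$

We show below that $N_f^{\rm LO}=0$. All three square brackets in Eq. (17) then vanish at $x=4$, as a $P$-wave requires.

At any fixed order in $\alpha_s$, the functions in Eq. (16) grow at most like a power of $\ln x$ when $x\to\infty$ at fixed $\tau$. This step rests on the standard power counting of mass singularities [19], whereas Eqs. (12) and (17) are identities.

To apply it, note that $M$ enters Eq. (16) only as the virtuality of two external currents. At fixed $\tau$, neither $W$ can be soft and the two cannot be collinear. Suppose one $W$ lies within a small angle $\vartheta$ of a group of partons. Contracting its index with a generic vector, instead of a transverse polarization, gives $T$ at most one extra factor $1/\vartheta$. The amplitude $J_f$ has no $W$ emission from quarks, and so has one such factor fewer than a transverse emission amplitude. The product therefore scales like an ordinary squared amplitude, whose singularities are logarithmic.

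At large $x$, $a_f\simeq(T_f-s_W^2Q_f)/(c_W^2x)$, while $\Delta_{f\kappa}$ and $\Delta_{f\lambda}$ approach

$$
\kappa_f=s_W^2Q_f\kappa^\gamma+g_f\kappa^Z-rT_f,\qquad \lambda_f=\lambda\,(T_f+\delta g_f). \tag{19}
$$

To first order, the $\kappa_f$ are the four tree-level combinations of Refs. [3, 10]. Defining $b_f=T_f+t_W^2Y_f$, we arrive at

$$
\boxed{\;\frac{d\sigma_{\rm int}}{d\tau}=r\sigma_0\Big[-\frac x2\sum_{f,f'}\kappa_fD_{ff'}b_{f'}+6x\sum_f\lambda_fN_f+{\cal O}(\ln^kx)\Big]\;} \tag{20}
$$

The omitted terms are proportional to the anomalous couplings, and $k$ depends on the order in $\alpha_s$. Equations (12) and (20) contain every term that grows as a power of the energy relative to the SM.

## IV. The $\lambda^Z$ Interference at NLO

Two identities simplify the contraction with $P$:

$$
P_{\mu\nu}\gamma^\nu\!\not{a}\,\gamma^\mu=-2(q\cdot a)\!\not{q},\qquad
P_{\mu\nu}[a|\gamma^\mu|b\rangle[c|\gamma^\nu|e\rangle=-[a|q|e\rangle[c|q|b\rangle . \tag{21}
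$$

The first is Dirac algebra, and the second combines the Fierz and Schouten identities.

For Born kinematics $[2|q|1\rangle=0$, so $P\cdot T$ vanishes at tree level for any $M$. As a result, the real and virtual contributions to $N_f$ are separately finite and need no collinear counterterm. We compute them for $f=u_L$. The sign is reversed for $d_L$, and right-handed quarks do not contribute at this order.

### A. Real Emission

Consider $u(p_1)\bar u(p_2)\to W^+W^-g(p_3)$, and define

$$
t=(p_1-p_3)^2,\quad u=(p_2-p_3)^2,\quad \ell_1=p_1-k_1,\quad \ell_2=\ell_1-p_3=k_2-p_2 .
$$

Take the gluon polarization $\epsilon^\mu=\langle1|\gamma^\mu|3]/(\sqrt2\langle13\rangle)$, for which $\not{\epsilon}\,|1\rangle=0$. Graphs with the gluon next to the quark then vanish. By Eq. (21), the graph in $P\cdot T$ with the gluon next to the antiquark is proportional to $[2|\epsilon|1\rangle=0$. Only emission between the $W$'s remains:

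$$
P\cdot T=\frac{P_{\mu\nu}[2|\gamma^\nu\ell_2\epsilon\ell_1\gamma^\mu|1\rangle}{2\ell_1^2\ell_2^2}
=-\frac{[23]}{\sqrt2}\frac{\langle1|\ell_1q\ell_2|3]}{\ell_1^2\ell_2^2}
=\frac{[23]^2}{\sqrt2}\frac{\langle2|k_2k_1|1\rangle}{\ell_1^2\ell_2^2}. \tag{22}
$$

The last step uses $q=(p_1-p_3)+p_2$ and

$$
\langle1|\ell_1(p_1-p_3)\ell_2|3]=(\ell_2^2-M^2)\langle1|\ell_1|3]=-2p_2\cdot\ell_2\,\langle1|\ell_1|3].
$$

The current is $J^\rho=\sqrt2\,\langle1|q\gamma^\rho|1\rangle/(\langle13\rangle\langle32\rangle)$. Hence $F=(P\cdot T)\,v\cdot J^*$ is

$$
F=2\frac{[23]}{[31]}\frac{\langle2|k_2k_1p_1k_1q|1]}{\ell_1^2\ell_2^2}
=2\frac{[23]}{[31]}\left\{-\frac{\langle2|sk_2-M^2q|1]}{\ell_2^2}+M^2\frac{\langle2|uk_2-M^2q|1]}{\ell_1^2\ell_2^2}\right\}. \tag{23}
$$

This is still exact in $M$. The coefficients of $M^2$ and $M^4$ have at most logarithmically singular integrals. In the most singular region the three transverse momenta vanish together, and the $M^2$ term scales as

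$$
\int \frac{d^2p_{3T}}{p_{3T}}\,\frac{d^2k_{2T}\;k_{2T}}{k_{1T}^2k_{2T}^2},
$$

which has degree zero. The mass terms therefore contribute ${\cal O}(x^{-1}\ln^kx)$ to $N_f$.

For $M=0$, the angular average of $k_2^\mu/(p_2\cdot k_2)$ is a combination of $q^\mu$ and $p_2^\mu$. Contracting with $p_2$ fixes the coefficient of $q^\mu$ to be $1/(p_2\cdot q)$, and the $p_2^\mu$ term drops out of the spinor string. Since $\langle2|q|1]=-\langle23\rangle[31]$ and $2p_2\cdot q=s-t$, the average of Eq. (23) is $-2su/(s-t)$.

The other gluon helicity is the mirror image of this calculation and gives $t\leftrightarrow u$. Thus $\overline F=2sG$, where for $t=-\hat s(1-z)y$,

$$
G_{q\bar q}=\frac{-u}{s-t}+\frac{-t}{s-u}=\frac1{z+(1-z)y}+\frac1{1-(1-z)y}-2 . \tag{24}
$$

Crossing to the $qg$ channel sends $t\to\hat s$ and gives an overall minus sign. Setting $u=-\hat s(1-z)y$ in that channel,

$$
G_{qg}=\frac{\hat s}{s-u}-\frac{u}{\hat s-s}=\frac1{z+(1-z)y}+y . \tag{25}
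$$

The $\bar qg$ channel is identical. Both $G_{q\bar q}$ and $G_{qg}$ are non-negative everywhere.

### B. Virtual Correction

We regulate the gluon propagator in the Pauli-Villars manner, which preserves Eq. (13) and the four-dimensional identities (21). Self-energies and corrections to $J$ multiply the Born value of $P\cdot T$ and drop out.

Let $l$ be the gluon momentum and $L=l+\ell$. In the box graph, Eq. (21) produces a factor $\not{q}$ between two quark propagators $S(p)=\not{p}/p^2$. The relation

$$
S(l-p_2)\not{q}\,S(l+p_1)=S(l-p_2)-S(l+p_1)
$$

splits the box into two triangles. We combine each with the vertex graph having the same denominators. The two combinations are mirror images and are equal, so

$$
P\cdot T^{(1)}=-ig_s^2C_F\int\frac{d^4l}{(2\pi)^4}\,
\frac{-2\langle1|Lq\ell\,l|1\rangle[12]/\ell^2-4(q\cdot L)[2|l|1\rangle}{l^2\,(l+p_1)^2\,L^2}. \tag{26}
$$

The first term is the vertex graph, after Eq. (21) and a Fierz contraction of the gluon indices. The second comes from the box.

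Introduce Feynman parameters $\xi_0,\xi_1,\xi_2$ for the three denominators and shift $l=l'-\xi_1p_1-\xi_2\ell$. The terms quadratic in $l'$ are proportional to $\langle11\rangle$ or $[2|q|1\rangle$ and vanish. The regulator can then be removed. Using $q\cdot\ell=0$, the numerator becomes

$$
2s[2|\ell|1\rangle\big(\xi_2(1-\xi_2)-\xi_1\xi_2\big)=2s\,\xi_0\xi_2\,[2|\ell|1\rangle , \tag{27}
$$

and the combined denominator is $l'^2+\xi_2(\xi_0\ell^2+\xi_1M^2)$. Therefore

$$
P\cdot T^{(1)}=\frac{\alpha_sC_F}{4\pi}\,s\,[2|\ell|1\rangle\int_0^1\frac{\xi\,d\xi}{\xi\ell^2+(1-\xi)M^2+i0}. \tag{28}
$$

The real part of the integral is

$$
\frac{1}{\ell^2-M^2}\Big[1-\frac{M^2}{\ell^2-M^2}\ln\frac{-\ell^2}{M^2}\Big].
$$

Replacing it by $1/\ell^2$ changes $N_f$ by ${\cal O}(x^{-1}\ln^2x)$. With $[2|\ell|1\rangle=-\frac12v\cdot J$ and $|v\cdot J|^2=s^2\beta^2\sin^2\theta$, the limit is

$$
F^{(1)}=\frac{\alpha_sC_F}{4\pi}\,s^2\,(1+\cos\theta). \tag{29}
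$$

### C. Coefficient Functions

A veto $p_T^{\rm jet}<p_T^{\rm veto}$ selects $|2y-1|>\eta$, where

$$
\eta^2=\max\Big\{0,\;1-\frac{4z\,(p_T^{\rm veto})^2}{s(1-z)^2}\Big\}.
$$

The inclusive case is $\eta=0$. Integrating Eqs. (24), (25) and (29), we find at ${\cal O}(\alpha_s)$

$$
N_f=T_f\frac{\alpha_s}{\pi}\int_\tau^1\frac{dz}z\Big[{\cal L}_{q\bar q}\Big(\frac\tau z\Big)n_{q\bar q}(z)+{\cal L}_{qg}\Big(\frac\tau z\Big)n_{qg}(z)\Big]+{\cal O}\Big(\frac{\ln^kx}{x}\Big), \tag{30}
$$

$$
\boxed{\;\begin{aligned}
n_{q\bar q}&=C_F\Big[\tfrac14\delta(1-z)+U-(1-z)(1-\eta)\Big],\\
n_{qg}&=\tfrac14T_R\big[2U+(1-z)(1-\eta)\big],\\
U&=-\ln z-\ln\frac{1+z+(1-z)\eta}{1+z-(1-z)\eta}.
\end{aligned}\;} \tag{31}
$$

The relative sign and size of the real and virtual terms can be checked independently. Crossing all partons to the final state gives the ${\cal O}(\alpha_s)$ discontinuity in $s$ of the three-current correlator, with two on-shell legs of equal helicity. At this order the correlator is conformal, so it is a combination of free-fermion and free-scalar loops [20]. Neither has a discontinuity for these helicities, and the crossed terms should cancel. They do: with $t=sy_1$ and $u=sy_2$, the real term is

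$$
-\frac{C_F}{2}\int_{y_1+y_2<1}dy_1dy_2\Big(\frac{y_2}{1-y_1}+\frac{y_1}{1-y_2}\Big)=-\frac{C_F}{4},
$$

and the virtual term is $+C_F/4$.

## V. $K$-factors and Flat Directions

The primitive cross sections of Ref. [3] follow by expanding Eq. (7) in the couplings. A change of EFT basis affects only $r$ and $\Delta_f$.

For a coefficient $C_i$ that does not generate $\lambda$, the growing part of the linear term has the $K$-factor

$$
K_i=\frac{\sum_{f,f'}(\partial\kappa_f/\partial C_i)\,D_{ff'}\,b_{f'}}{\sum_f(\partial\kappa_f/\partial C_i)\,D^{\rm LO}_{ff}\,b_f}, \tag{32}
$$

with derivatives taken at the SM point. This covers six of the seven linear terms. Their $K$-factors, like those of Eq. (12), are fixed through N$^3$LO by Ref. [16].

Through NLO, the four quark types do not interfere, and the right-handed amplitudes do not involve $r$. A right-handed shift $\delta g_f$ therefore never multiplies a different quark coupling shift, so five of the 35 coefficients vanish. The corresponding entries in Table III of Ref. [3] are indeed below 0.03 in magnitude, compared with about 20 to 44 for the diagonal terms.

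The seventh linear term behaves differently. By Eqs. (17) and (18), its Born value at large $x$ is $-6\sigma_0\lambda\sum_fT_fb_f{\cal L}_{q\bar q}$. Here $T_fb_f=\frac14(1\pm t_W^2/3)$, with the upper sign for $u_L$ and the lower for $d_L$. Writing $\otimes$ for the convolution in Eq. (30), we obtain

$$
K_\lambda^{\rm NLO}=1-\frac{\alpha_s}{\pi}\frac{m_{WW}^2}{M_W^2}\,
\frac{\sum_q({\cal L}_{q\bar q}\otimes n_{q\bar q}+{\cal L}_{qg}\otimes n_{qg})}{\sum_q(1\pm t_W^2/3)\,{\cal L}_{q\bar q}}+{\cal O}(\alpha_s\ln^kx). \tag{33}
$$

For non-negative parton densities, the real terms in the numerator are non-negative under any cut $\Theta$. The virtual term is unaffected by a jet veto. The coefficient of $-m_{WW}^2/M_W^2$ is therefore at least

$$
\frac{\alpha_s}{\pi\,(3+t_W^2)}, \tag{34}
$$

however tight the veto. At fixed order, the linear term has the opposite sign to its Born value once $x$ is large enough. A reversal of this kind was seen numerically for $WZ$ production [5].

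Finally, Eqs. (12) and (20) show that the leading growth, $x^2$ in the square and $x$ in the interference, vanishes whenever $\lambda=0$ and all four $\kappa_f=0$. These five conditions do not involve $\alpha_s$. The two flat directions known at tree level [10] thus survive at every order in QCD.

One curve in this surface has no growth at all. For any small $\delta g_L^W$, take

$$
\lambda=0,\quad\kappa^\gamma=1,\quad g_1^Z=\kappa^Z=\frac{r-s_W^2}{c_W^2+\delta g_L^W},\quad g_f=\frac{rT_f-s_W^2Q_f}{g_1^Z}. \tag{35}
$$

This satisfies Eq. (2) and gives

$$
\Delta_f=(r-1)(\chi-1)s_W^2Q_f\,c_0={\cal O}(1/x).
$$

No positive power of $x$ then remains in Eq. (12) or Eq. (17), although $\delta g_1^Z\simeq\delta g_L^W/c_W^2$ is non-zero. Energy growth in this spectrum can therefore constrain $\delta g_1^Z$ only when the quark couplings are constrained separately.

## VI. Conclusions

We have reduced all energy-growing effects of the seven anomalous couplings on the $m_{WW}$ spectrum to the Drell-Yan matrix $D_{ff'}$ and one function $N_f$. The squared term, and the growing parts of six of the seven linear terms, are thereby determined through N$^3$LO. The growing part of the seventh is given in closed form at ${\cal O}(\alpha_s)$. It opposes the Born term and survives any jet veto.

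The reduction of the squared term holds with arbitrary lepton cuts, while the results for the interference assume a sum over $W$ polarizations. We have not computed $N_f$ beyond ${\cal O}(\alpha_s)$ or the non-growing functions $R_f$ and $R_f'$ beyond LO, and we have performed no numerical fit. A complete prediction also requires the third-generation graphs and the electroweak logarithms [7].

## References

[1] T. Gehrmann *et al.*, arXiv:1408.5243.

[2] L. Dixon, Z. Kunszt and A. Signer, hep-ph/9803250 and hep-ph/9907305.

[3] J. Baglio, S. Dawson and I. M. Lewis, Phys. Rev. D 99 (2019) 035029, arXiv:1812.00214.

[4] J. Baglio, S. Dawson and S. Homiller, arXiv:1909.11576.

[5] H. El Faham, G. Pelliccioli and E. Vryonidou, arXiv:2405.19083.

[6] U. Haisch *et al.*, "Polarized-boson pairs at NLO in the SMEFT," arXiv:2507.21768.

[7] G. Coloretti, M. Del Gratta, H. El Faham, D. Pagani and M. Zaro, arXiv:2612.37360.

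[8] F. Campanario, R. Roth, S. Sapeta and D. Zeppenfeld, arXiv:1612.03577.

[9] R. Gauld, U. Haisch and L. Schnell, arXiv:2311.06107; R. Gröber, M. Ryczkowski and G. Sacchi, arXiv:2607.27334.

[10] Z. Zhang, arXiv:1610.01618; R. Franceschini, G. Panico, A. Pomarol, F. Riva and A. Wulzer, arXiv:1712.01310; C. Grojean, M. Montull and M. Riembau, arXiv:1810.05149.

[11] J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. D 10 (1974) 1145; M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B 261 (1985) 379.

[12] A. Azatov, R. Contino, C. S. Machado and F. Riva, arXiv:1607.05236.

[13] L. Dixon and Y. Shadmi, hep-ph/9312363.

[14] A. Azatov, J. Elias-Miró, Y. Reyimuaji and E. Venturini, arXiv:1707.08060.

[15] C. Degrande and M. Maltoni, arXiv:2403.16894.

[16] C. Duhr and B. Mistlberger, arXiv:2111.10379; C. Duhr, F. Dulat and B. Mistlberger, arXiv:2001.07717.

[17] K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B 282 (1987) 253.

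[18] X. Chen *et al.*, arXiv:2203.01565; T. Neumann and J. Campbell, arXiv:2207.07056.

[19] G. Sterman, Phys. Rev. D 17 (1978) 2773; S. B. Libby and G. Sterman, Phys. Rev. D 18 (1978) 3252.

[20] H. Osborn and A. Petkou, hep-th/9307010.
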